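\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\title{\textbf{The solution of the homogeneous Boltzmann equation for Maxwellian molecules as a sum of independent random vectors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under angular cutoff, Dolera and Regazzini represented the solution of the homogeneous Boltzmann equation for Maxwellian molecules through sums of independent random numbers, one sum for each direction. We determine when the solution is the law of a single vector sum $\sum_j A_jX_j$, where the $X_j$ are independent samples from the initial datum and the random matrices $A_j$ do not depend on that datum. In even dimension this is true for every kernel. In odd dimension it is true if and only if the kernel is a symmetrized Abel transform of a positive measure; otherwise even nonlinear summands do not help. No cutoff is needed, and the singular kernel of Maxwell's inverse fifth power force satisfies the criterion. As applications, we obtain a logarithmic Sobolev inequality for the solution which is uniform in time and, in even dimension, the optimal bound on the maximum of its density.
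\end{abstract}

\section{Introduction}

The homogeneous Boltzmann equation describes the distribution $\mu_t$ of the velocity of a molecule in a dilute gas. We take velocities in $\R^d$, $d\ge2$. Two molecules with velocities $v,w$ leave an elastic collision with velocities
\[
v_*=\frac{v+w}{2}+\frac{|v-w|}{2}\,\sigma,\qquad w_*=v+w-v_*,\qquad \sigma\in S^{d-1}.
\]
We measure the deflection angle $\theta$ between $u=(v-w)/|v-w|$ and $\sigma$ by $x=\sin^2(\theta/2)$. Let $\kappa_x(u,\cdot)$ be the uniform probability measure (pm) on $\{\sigma\in S^{d-1}:u\cdot\sigma=1-2x\}$. Let $\C_x[\zeta,\eta]$ be the law of $v_*$ when $v,w$ are independent with laws $\zeta,\eta$ and $\sigma$ has law $\kappa_x(u,\cdot)$. For \emph{Maxwellian molecules}, the rate $\beta(\ud x)$ of collisions with a given $x$ does not depend on $|v-w|$, and the equation is
\begin{equation}\label{eq:B}
\partial_t\mu_t=\int\big(\C_x[\mu_t,\mu_t]-\mu_t\big)\,\beta(\ud x).
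\end{equation}

An angular kernel $b(\cos\theta)\,\ud\sigma$ gives, up to a constant factor, the rate $b(1-2x)[x(1-x)]^{(d-3)/2}\ud x$ on $(0,1)$. Since $\C_x[\zeta,\zeta]=\C_{1-x}[\zeta,\zeta]$, only the image of this measure under $x\mapsto\min(x,1-x)$ matters. We call that image its \emph{fold}. Accordingly, a \emph{kernel} is any Borel measure $\beta$ on $(0,1/2]$ with $\int x\,\beta(\ud x)<\infty$. Grad's cutoff is the assumption that $\beta$ is finite. It fails for \emph{Maxwell's kernel}, which is generated by the repulsive potential $r^{-2(d-1)}$, that is, by the force $r^{-5}$ when $d=3$ \cite{max,cer}.

We read (\ref{eq:B}) in Fourier variables. Bobylev's identity \cite{bob} states that
\begin{equation}\label{eq:bob}
\hat\C_x[\zeta,\eta](\xi)=\int\hat\zeta(\xi^+)\,\hat\eta(\xi^-)\,\kappa_x(\xi/|\xi|,\ud\sigma),\qquad \xi^\pm=\frac{\xi\pm|\xi|\sigma}{2}.
\end{equation}
Put $\|\varphi\|_\alpha=\sup_{\xi\ne0}|\varphi(\xi)|/|\xi|^\alpha$. Our hypothesis is that of the Cauchy theory in \cite{tv,ck,mor}: for some $\alpha\in[0,2]$,
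\begin{equation}\label{eq:H}
\int x^{\alpha/2}\beta(\ud x)<\infty\qquad\text{and}\qquad K:=\|\hat\mu_0-1\|_\alpha<\infty .
\end{equation}
The case $\alpha=0$ covers all cutoff kernels and all initial data. The case $\alpha=2$ covers all kernels and all centered data of finite energy. For Maxwell's kernel one may take any $\alpha>1/2$. A \emph{solution} is a weakly continuous family of pms such that $\|\hat\mu_t-1\|_\alpha$ is locally bounded and
\begin{equation}\label{eq:F}
\hat\mu_t(\xi)=\hat\mu_0(\xi)+\int_0^t\!\!\int\big(\hat\C_x[\mu_s,\mu_s](\xi)-\hat\mu_s(\xi)\big)\,\beta(\ud x)\,\ud s .
\end{equation}
It exists and is unique; see Subsection \ref{s:cauchy}. Data of finite energy and nonzero mean are treated by translation.

For Kac's one-dimensional model, McKean \cite{mck} interpreted Wild's expansion \cite{wil} as the law of a randomly weighted sum of independent copies of the initial velocity. The search for an analogue for the Boltzmann equation itself motivated the work of Dolera and Regazzini \cite{dr11}. For $d=3$ and under cutoff, they proved that $\mu_t$ is the expectation of a random pm whose projection on each direction $u$ is a mixture of laws of sums
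\[
S(u)=\sum_j\pi_j\,\big(B(u)O_je_3\big)\cdot X_j .
\]
Here the $X_j$ are independent with law $\mu_0$, the $\pi_j$ are random weights, the $O_j$ are random rotations, and $B(u)$ is a rotation sending $e_3$ to $u$. This representation underlies their proof of McKean's conjecture on the rate of relaxation \cite{dr14}. Bassetti, Ladelli and Matthes \cite{blm} extended it to other dimensions and to inelastic collisions, and Mentemeier and Verovkin \cite{mv} recast it in terms of branching random walks.

All these versions assume cutoff and treat one direction at a time. The sums $S(u)$ are not linear in $u$, so they are not the projections of a random vector. It is pointed out in \cite{mv} that the rotations involved do not commute, which prevents one from reading these formulas as sums with matrix weights. Such sums do arise when the collision rule is linear from the outset. This is so for the models of Bassetti and Matthes \cite{bm}, in the plane \cite{bt}, and when $v-w$ is reflected in a uniformly distributed hyperplane \cite{cc}. Rotations of the relative velocity have also been used to parametrize collisions \cite{sn}.

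This paper finds all the kernels for which a vector representation exists. When $d$ is even, we call every kernel \emph{admissible}. When $d$ is odd, we call $\beta$ admissible if, for some positive measure $\mathfrak m$ on $(0,1]$,
\begin{equation}\label{eq:abel}
\beta(\ud x)=[h(x)+h(1-x)]\,\ud x,\qquad h(x)=x^{(d-3)/2}\int_{(x,1]}\frac{\mathfrak m(\ud s)}{\sqrt{s-x}} .
\end{equation}

\begin{thm}\label{thm:main}
Let $\beta$ be admissible. There are random $d\times d$ matrices $A_j(t)$, $j\ge1$, $t\ge0$, not depending on $\mu_0$, with the following properties for every $t$.
\begin{enumerate}
\item[i)] Almost surely, $\sum_jA_j(t)A_j(t)^T=I$. If $\beta$ is finite, only finitely many $A_j(t)$ are nonzero. If $d$ is even, each $A_j(t)$ is a scalar multiple of an orthogonal matrix.
\item[ii)] Assume (\ref{eq:H}), and let $X_1,X_2,\dots$ be independent with law $\mu_0$ and independent of the matrices. Then
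\[
V_t=\sum_jA_j(t)X_j
\]
converges almost surely and has law $\mu_t$.
\item[iii)] Consequently $\mu_t=\E[\M_t]$, where the random pm $\M_t$ is the convolution of the images of $\mu_0$ under the $A_j(t)$. As a function on the sample space, $\M_t$ depends on $\mu_0$ but not on $\beta$.
\end{enumerate}
\end{thm}

Thus the sums $S(u)$ can be replaced by the projections $u\cdot V_t$ of one vector, and no mixing remains inside $\M_t$.

The converse allows arbitrary nonlinear summands and uses only two-point data. An \emph{additive representation at time $t$} is a family of random vectors $F_j(v)\in\R^d$, $j\ge1$, $v\in\R^d$, with the following property. For every $\mu_0=(\delta_v+\delta_w)/2$, and for independent $X_j$ with law $\mu_0$ which are independent of the family, the series
\begin{equation}\label{eq:add}
\frac{v+w}{2}+\sum_j\Big[F_j(X_j)-\int F_j\,\ud\mu_0\Big]
\end{equation}
converges in probability and has law $\mu_t$. The centering only weakens the requirement. Indeed, if $\sum_jF_j(X_j)$ has law $\mu_t$ for all these data, the case $v=w$ gives $\sum_jF_j(v)=v$, and so $\sum_jF_j(X_j)$ equals (\ref{eq:add}). Theorem \ref{thm:main} provides an additive representation with $F_j(v)=A_j(t)v$.

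\begin{thm}\label{thm:conv}
If an additive representation exists at each time of a sequence $t_n\downarrow0$, then $\beta$ is admissible. If $\beta$ is finite, one time $t>0$ suffices.
\end{thm}

Hence admissibility is necessary and sufficient for a representation at all times, whether linear or not. We do not know whether one time suffices for infinite $\beta$. The next theorem shows that the physical kernel is admissible, and that not all kernels are.

\begin{thm}\label{thm:max}
\begin{enumerate}
\item[i)] A kernel for which $b(\cos\theta)$ is nonincreasing in $\theta$ is admissible.
\item[ii)] Maxwell's kernel is admissible in every dimension.
\item[iii)] If $d$ is odd, a nonzero kernel that vanishes near $x=0$ is not admissible. If $d=3$, every admissible kernel satisfies $\int x(1-x)\,\beta(\ud x)\le\frac5{24}\,\beta((0,1/2])$.
\end{enumerate}
\end{thm}

The last inequality excludes smooth positive kernels that concentrate near $\theta=\pi/2$. Even for kernels that are not admissible, the directional representation of \cite{dr11} holds without cutoff.

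\begin{thm}\label{thm:dir}
Assume only (\ref{eq:H}), and fix $t\ge0$. There are a $\sigma$-algebra $\mathscr G$, $\mathscr G$-measurable weights $\pi_j\ge0$ with $\sum_j\pi_j^2=1$, random rotations $O_j$, and a $\mathscr G$-measurable random pm $\N_t$ such that $\mu_t=\E[\N_t]$ and
\[
\hat\N_t(\rho Be_d)=\E\Big[\exp\Big\{\mathrm i\rho\sum_j\pi_j\,(BO_je_d)\cdot X_j\Big\}\,\Big|\,\mathscr G\Big]\quad\text{a.s.}
\]
for each $\rho\ge0$ and each rotation $B$. The $X_j$ are independent with law $\mu_0$, and are independent of $\mathscr G$ and the $O_j$ jointly.
\end{thm}

Section \ref{s:proof} contains the proofs of these four theorems. Sections \ref{s:lsi} and \ref{s:sup} give two applications which use the vector structure of $V_t$.

\section{Proof of the main results}\label{s:proof}

After recalling the Cauchy theory, we relate admissibility to random rotations of the relative velocity whose law does not depend on that velocity. We then build the matrices and prove the theorems in order.

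\subsection{The Cauchy problem}\label{s:cauchy}

The facts in this subsection are essentially those of \cite{tv,ck,mor}. We include the proofs because we allow any dimension and measures as kernels. Put
\[
\ell=\int\big[x^{\alpha/2}+(1-x)^{\alpha/2}-1\big]\,\beta(\ud x)\in[0,\infty).
\]

\begin{lm}\label{lm:est}
For every pm $\zeta$, $|\hat\C_x[\zeta,\zeta](\xi)-\hat\zeta(\xi)|\le5\|\hat\zeta-1\|_\alpha\,x^{\alpha/2}|\xi|^\alpha$.
\end{lm}

\begin{proof}
Put $\varphi=\hat\zeta$ and $a=\|\varphi-1\|_\alpha x^{\alpha/2}|\xi|^\alpha$. Since $|\xi^-|^2=x|\xi|^2$, replacing $\varphi(\xi^-)$ by $1$ in (\ref{eq:bob}) costs at most $a$. Next, $\xi^+=(1-x)\xi+z$, where $z$ has a symmetric law and $|z|^2\le x|\xi|^2$. Since
\[
|\varphi(y+z)+\varphi(y-z)-2\varphi(y)|\le2\big(1-\operatorname{Re}\varphi(z)\big),
\]
replacing $\xi^+$ by $(1-x)\xi$ costs at most $a$. Finally, the Cauchy--Schwarz inequality for covariances gives
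\[
|\varphi((1-x)\xi)-\varphi(\xi)\varphi(-x\xi)|^2\le(1-|\varphi(\xi)|^2)(1-|\varphi(x\xi)|^2)\le4a^2,
\]
and $|\varphi(-x\xi)-1|\le a$.
\end{proof}

\begin{prop}\label{prop:cauchy}
Under (\ref{eq:H}) there is a unique solution. If $\beta_n\uparrow\beta$ are finite kernels, the corresponding solutions converge weakly to it at each time. If $\alpha=2$, then $\int|v|^2\mu_t(\ud v)$ is constant.
\end{prop}

\begin{proof}
By (\ref{eq:bob}),
\begin{equation}\label{eq:lip}
\|\hat\C_x[\zeta,\zeta]-\hat\C_x[\eta,\eta]\|_\alpha\le\big[x^{\alpha/2}+(1-x)^{\alpha/2}\big]\|\hat\zeta-\hat\eta\|_\alpha .
\end{equation}
If $\beta$ has finite mass $c$, then (\ref{eq:F}) is equivalent to
\begin{equation}\label{eq:duh}
\mu_t=e^{-ct}\mu_0+\int_0^te^{-c(t-s)}\int\C_x[\mu_s,\mu_s]\,\beta(\ud x)\,\ud s .
\end{equation}
The Picard iterates started from $\delta_0$ are pms and converge in total variation. By (\ref{eq:lip}) and induction, they and their limit satisfy $\|\hat\mu_t-1\|_\alpha\le Ke^{\ell t}$.

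Now let $\beta$ be arbitrary, and let $\beta'\le\beta$ have finite mass $c$. Let $\mu,\mu'$ be solutions for $\beta,\beta'$ with the same datum. Put $D(t)=\|\hat\mu_t-\hat\mu'_t\|_\alpha$ and
\[
\varepsilon=5\sup_{s\le T}\|\hat\mu_s-1\|_\alpha\int x^{\alpha/2}\,\ud(\beta-\beta').
\]
Lemma \ref{lm:est} and (\ref{eq:lip}) give $e^{ct}D(t)\le\int_0^te^{cs}[(c+\ell)D(s)+\varepsilon]\,\ud s$ for $t\le T$. By Gronwall's lemma, $D(t)\le\varepsilon te^{\ell t}$. So the transforms of the solutions for $\beta_n$ form a Cauchy sequence, and any solution for $\beta$ is their limit. The limit satisfies (\ref{eq:F}) by Lemma \ref{lm:est} and dominated convergence.

If $\alpha=2$, then $\mu_t$ is centered and
\[
q_t(\xi):=\int(\xi\cdot v)^2\mu_t(\ud v)=\lim_{r\to0}2r^{-2}(1-\hat\mu_t(r\xi))
\]
is finite. Take this limit in (\ref{eq:F}) and average over unit vectors $\xi$; Lemma \ref{lm:est} justifies both steps. For each $x$, the average of $q_s(\xi^+)+q_s(\xi^-)-q_s(\xi)$ vanishes, because $\xi^+$ and $\xi^-$ are then isotropic with squared lengths $1-x$ and $x$. Thus the energy is constant.
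\end{proof}

\subsection{Collisions as random rotations}

For a matrix $R$ and a unit vector $u$, put $x(R,u)=(1-u\cdot Ru)/2$. Call a Borel function $g:[0,1]\to[0,\infty)$ \emph{symmetric} if $g(x)=g(1-x)$ and $g(0)=0$.

Let $Y=1$ if $d$ is even. If $d$ is odd, let $Y$ have the law $\mathrm{Beta}(\frac{d-1}2,\frac12)$, which is that of the squared length of the projection of a uniform unit vector on a hyperplane. In that case $sY$ has density $c_d\,s^{1-d/2}x^{(d-3)/2}(s-x)^{-1/2}$ on $(0,s)$. Hence $\beta$ is admissible if and only if there is a measure $\lambda$ on $(0,1]$ such that
\begin{equation}\label{eq:lam}
\int g\,\ud\beta=\int\E[g(sY)]\,\lambda(\ud s)\qquad\text{for every symmetric }g.
\end{equation}
For even $d$ we always take $\lambda=\beta$. For odd $d$, (\ref{eq:lam}) gives
\[
\int x^{\alpha/2}\ud\beta\ge\E[Y^{\alpha/2};\,Y\le1/2]\int s^{\alpha/2}\ud\lambda .
\]
In both cases, $\int s^{\alpha/2}\ud\lambda$ is finite whenever $\int x^{\alpha/2}\ud\beta$ is.

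\begin{lm}\label{lm:rot}
\begin{enumerate}
\item[i)] For $s\in(0,1]$ there is a random rotation $R_s$, whose law is invariant under conjugation by $\mathbb O(d)$, such that $R_s^Tu$ has law $\E[\kappa_{sY}(u,\cdot)]$ for every unit vector $u$. If $d$ is even, $I\pm R_s$ are multiples of orthogonal matrices.
\item[ii)] Let $d$ be odd and let $U$ be uniform on $S^{d-1}$. Suppose that a $\sigma$-finite measure $\Lambda$ on $\mathbb O(d)$ satisfies
\[
\int\E[g(x(R,U))]\,\Lambda(\ud R)=\int g\,\ud\beta\qquad\text{for every symmetric }g.
\]
Then $\beta$ is admissible.
\end{enumerate}
\end{lm}

\begin{proof}
i) Let $J_0$ be block diagonal with $\lfloor d/2\rfloor$ blocks $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, followed by a zero if $d$ is odd. Put $J=OJ_0O^T$, with $O$ Haar distributed on $\mathbb O(d)$. Then $\Pi=-J^2$ is the identity for even $d$, and the projection on a uniform hyperplane for odd $d$. Take $\vartheta\in(0,\pi]$ with $\sin^2(\vartheta/2)=s$ and set
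\[
R_s=e^{\vartheta J}=I-2s\Pi+(\sin\vartheta)J .
\]
Then $x(R_s^T,u)=s|\Pi u|^2$ has the law of $sY$. The law of $R_s^Tu$ is also invariant under the orthogonal maps fixing $u$, and these two facts determine it. For even $d$, the matrix $(I\pm R_s)(I\pm R_s)^T=2I\pm2(1-2s)I$ is scalar.

ii) Since $x(-R,u)=1-x(R,u)$ and $\det(-R)=-\det R$, we may assume that $\Lambda$ is carried by $\mathbb{SO}(d)$. As $d$ is odd, each $R\in\mathbb{SO}(d)$ fixes a unit vector $n$. Write $U=\sqrt Y\,U'\pm\sqrt{1-Y}\,n$, where $U'$ is uniform on the unit sphere of $n^\perp$ and independent of $Y$. Then
\[
x(R,U)=Y\,x(R,U').
\]
The law $\lambda_R$ of $x(R,U')$ on $[0,1]$ has moments $\E[x(R,U)^p]/\E[Y^p]$, so it depends continuously on $R$. The restriction of $\int\lambda_R\,\Lambda(\ud R)$ to $(0,1]$ satisfies (\ref{eq:lam}).
\end{proof}

\subsection{The branching system of matrices}

The construction below is a matrix version of the Poissonian construction of homogeneous fragmentations \cite{ber}. It uses \emph{marks}, which are pairs of matrices $(P,Q)$ with
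\begin{equation}\label{eq:PQ}
PP^T+QQ^T=P^TP+Q^TQ=I .
\end{equation}
A mark is generated by a parameter $s$ with intensity $\lambda(\ud s)$, in one of two ways.
\begin{enumerate}
\item[(L)] For admissible $\beta$, take $\lambda$ from (\ref{eq:lam}), and put $P=(I+R_s)/2$, $Q=(I-R_s)/2$. Write $\tilde\beta$ for the intensity of $x=sY$.
\item[(D)] For arbitrary $\beta$, take $\lambda=\tilde\beta=\beta$ and $x=s=\sin^2\tau$, with $\tau\in(0,\pi/4]$. Let $e$ be a uniform unit vector of $e_d^\perp$. Let $G_\tau$ be the rotation of the plane spanned by $e_d,e$ which sends $e_d$ to $(\cos\tau)e_d+(\sin\tau)e$, extended by the identity. Put $P=(\cos\tau)G_\tau$ and $Q=(\sin\tau)G_{\tau-\pi/2}$.
\end{enumerate}
Both choices satisfy (\ref{eq:PQ}), and in both the fold of $\tilde\beta$ is $\beta$. Given $s$, and for any unit vector $u$, the pair $(|P^Tu|^2,|Q^Tu|^2)$ has the law of $(1-x,x)$. Moreover, in operator norm,
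\begin{equation}\label{eq:meanP}
\|I-\E[P\mid s]\|\le s .
\end{equation}
Indeed, in case (L) we have $\E[P\mid s]=(1-s\,\E[Y])I$. In case (D), $\E[P\mid s]$ is diagonal with entries in $[1-s,1]$.

Choose $1=s_0\ge s_1\ge\dots\to0$ with $\int_{(0,s_n]}s\,\ud\lambda\le4^{-n}$ for $n\ge1$. Take $s_1=0$ if $\lambda$ is finite, and all $s_n>0$ otherwise. The marks with $s\in(s_k,s_{k-1}]$ form \emph{layer} $k$, which has a finite intensity measure $\Lambda_k$. Subscripts such as $\le n$ or $(n,r]$ on $\Lambda$ and $\tilde\beta$ denote the contribution of those layers. The folds $\beta_n$ of $\tilde\beta_{\le n}$ are finite kernels increasing to $\beta$.

Individuals are labelled by the countable set $\U$ of finite words in the alphabet $\mathbb N^2$. The empty word, called the root, is born at time $0$. For each $k$, every individual $j$ carries an independent Poisson process of ages and marks with intensity $\ud t\otimes\Lambda_k$. At the $l$-th atom of layer $k$ it gives birth to the individual $j(k,l)$. Let $\U_n$ be the set of words whose letters all have $k\le n$. The number of individuals of $\U_n$ born by time $t$ is a Yule process, so it has finite mean.

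The $n$-th system uses only the layers $k\le n$. The root starts with the matrix $I$. When an individual with current matrix $A$ meets an atom with mark $(P,Q)$, its matrix becomes $AP$ and its child receives $AQ$. Let $A^n_j(t)$ be the matrix of $j$ at time $t$, set equal to zero if $j\notin\U_n$ or $j$ is not yet born. By (\ref{eq:PQ}),
\begin{equation}\label{eq:iso}
\sum_jA_j^n(t)A_j^n(t)^T=I .
\end{equation}
We repeatedly use the \emph{branching property}. If the first atom of the root has age $T\le t$ and mark $(P,Q)$, then, up to relabelling, the system at time $t$ consists of two independent copies of the system at time $t-T$. These are multiplied on the left by $P$ and by $Q$.

\begin{lm}\label{lm:lim}
Fix $t\ge0$ and omit it from the notation.
\begin{enumerate}
\item[i)] Almost surely, $(A_j^n)_j$ converges in $\ell^2(\U;\R^{d\times d})$ to a family $(A_j)_j=(A_j^\infty)_j$ with $\sum_jA_jA_j^T=I$.
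\item[ii)] Let $\alpha\in(0,2]$ and $\int x^{\alpha/2}\ud\beta<\infty$. Put $\varepsilon_n=\int x^{\alpha/2}\ud\tilde\beta_{>n}$, so that $\varepsilon_n\to0$. For unit $u$ and $n\le r\le\infty$,
\[
\E\sum_j|(A_j^r)^Tu|^\alpha\le e^{\ell t},\qquad \E\sum_{j\notin\U_n}|(A_j^r)^Tu|^\alpha\le te^{\ell t}\varepsilon_n .
\]
\item[iii)] Assume (\ref{eq:H}) and fix $\xi\ne0$. Put $\xi_j^n=(A_j^n)^T\xi$ in case (L). In case (D), put $\xi_j^n=|\xi|BA_j^ne_d$, where $B$ is a rotation with $Be_d=\xi/|\xi|$. Then $\prod_j\hat\mu_0(\xi_j^n)\to\prod_j\hat\mu_0(\xi_j^\infty)$ in $L^1$.
\end{enumerate}
\end{lm}

\begin{proof}
i) For $n<r<\infty$ put $H(t)=\E\sum_jA_j^n(t)A_j^r(t)^T$. By (\ref{eq:iso}) and the Cauchy--Schwarz inequality, $\|H\|\le1$. Condition on the first atom of the root among the layers $k\le r$. If it lies in a layer $k>n$, it acts only on the $r$-th system, and the family of the child contributes nothing to $H$. The resulting renewal equation is equivalent to $H(0)=I$ and
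\[
H'=\int(PHP^T+QHQ^T-H)\,\ud\Lambda_{\le n}+H\int(P^T-I)\,\ud\Lambda_{(n,r]} .
\]
The first integral has trace zero by (\ref{eq:PQ}). So (\ref{eq:meanP}) gives $|\tr H'|\le d\,4^{-n}$, and
\[
\E\sum_j\|A_j^n-A_j^r\|_{\mathrm{HS}}^2=2d-2\tr H(t)\le2dt\,4^{-n}.
\]
Almost sure convergence follows, and (\ref{eq:iso}) passes to the limit.

ii) Let $r<\infty$ and $a(t)=\E\sum_{j\in\U_n}|A_j^r(t)^Tu|^\alpha$. This is locally bounded. It does not depend on $u$, by conjugation invariance in case (L), and because the matrices are multiples of rotations in case (D). The same conditioning gives $a(0)=1$ and
\[
a'=\Big(\ell_r-\int x^{\alpha/2}\ud\tilde\beta_{(n,r]}\Big)a,\qquad \ell_r=\int\big[x^{\alpha/2}+(1-x)^{\alpha/2}-1\big]\ud\tilde\beta_{\le r}\le\ell .
\]
For $n=r$ this shows that the full sum has mean $e^{\ell_rt}$. The sum over $j\notin\U_n$ therefore has mean at most $e^{\ell_rt}(1-e^{-t\varepsilon_n})$. Fatou's lemma gives the case $r=\infty$.

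iii) If $\lambda$ is finite, the systems do not depend on $n$. Otherwise $\alpha>0$. By ii) and $|1-\hat\mu_0(z)|\le K|z|^\alpha$, dropping the factors with $j\notin\U_n$ changes $\prod_j\hat\mu_0(\xi^r_j)$ by at most $K|\xi|^\alpha te^{\ell t}\varepsilon_n$ in $L^1$, for all $r\in[n,\infty]$. Only finitely many of the remaining factors belong to individuals born by time $t$, and these converge almost surely as $r\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Use the marks (L) and fix an enumeration of $\U$. Statement i) follows from Lemmas \ref{lm:rot} and \ref{lm:lim}, since the multiples of orthogonal matrices are closed under products and limits.

Let $\mu^n_t$ be the law of the finite sum $\sum_jA^n_j(t)X_j$, so that
\[
\hat\mu_t^n(\xi)=\E\prod_j\hat\mu_0(A_j^n(t)^T\xi).
\]
By Lemma \ref{lm:rot}, given $s$, the pair $(P^T\xi,Q^T\xi)$ has the law of $(\xi^+,\xi^-)$ in (\ref{eq:bob}) with $x=sY$. The branching property therefore shows that $\mu^n_t$ satisfies (\ref{eq:duh}) with $\tilde\beta_{\le n}$, or equivalently with its fold $\beta_n$. The norm $\|\hat\mu^n_t-1\|_\alpha$ is locally bounded, trivially if $\alpha=0$ and by Lemma \ref{lm:lim} ii) otherwise. So $\mu^n$ is the solution for $\beta_n$. Proposition \ref{prop:cauchy} and Lemma \ref{lm:lim} iii) give
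\begin{equation}\label{eq:prod}
\hat\mu_t(\xi)=\E\prod_j\hat\mu_0(A_j(t)^T\xi).
\end{equation}

If $\alpha=0$, the series $V_t$ has finitely many nonzero terms. If $\alpha>0$, then $\sum_j\|A_j(t)\|^\alpha<\infty$ almost surely, so the product in (\ref{eq:prod}) converges locally uniformly in $\xi$. Given the matrices, $V_t$ is thus a series of independent vectors which converges in law. By L\'evy's equivalence theorem it converges almost surely. Its conditional law $\M_t$ has that product as Fourier transform, and (\ref{eq:prod}) proves ii).

Finally, take the ages, the marks and the $X_j$ as coordinates of the sample space. Then $A_j(t)=\lim_nA^n_j(t)$ is a fixed function of the coordinates, and $\beta$ enters only through their law. This proves iii). \qed

\subsection{Proof of Theorem \ref{thm:conv}}

We may assume that $d$ is odd and $\beta\neq0$. For a unit vector $u$, let $\mu^u_t$ be the solution with datum $(\delta_u+\delta_{-u})/2$. The first step shows that conservation of energy forces the summands to be linear.

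\begin{lm}\label{lm:rigid}
If an additive representation exists at time $t$, there is a random matrix $M$ such that $Mu$ has law $\mu_t^u$ for every unit vector $u$.
\end{lm}

\begin{proof}
Fix $v\ne w$ and put $D_j=F_j(v)-F_j(w)$. The series in (\ref{eq:add}) is $\frac12\sum_j\epsilon_jD_j$, where the $\epsilon_j$ are independent symmetric signs, independent of the $D_j$. A subsequence of its partial sums converges almost surely. Conditioning on the $D_j$ and using the Paley--Zygmund inequality, we get $\sum_j|D_j|^2<\infty$ almost surely. The series then has second moment $\frac14\E\sum_j|D_j|^2$. By conservation of energy,
\[
\E\sum_j|F_j(v)-F_j(w)|^2=|v-w|^2 .
\]
So $v\mapsto(F_j(v)-F_j(0))_j$ is an isometry from $\R^d$ into a real Hilbert space, and it fixes the origin. It preserves inner products and is therefore linear. Hence there are random matrices $A_j$ with $\E\sum_j\|A_j\|^2_{\mathrm{HS}}=d$ such that, for each $v$, $F_j(v)-F_j(0)=A_jv$ almost surely. Take $M=\sum_j\epsilon_jA_j$ and $v=-w=u$.
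\end{proof}

\emph{Small times.} For the datum $\mu_0^u$ we have
\[
\C_x[\mu^u_0,\mu^u_0]=\tfrac12\mu_0^u+\tfrac14\kappa_x(u,\cdot)+\tfrac14\kappa_x(-u,\cdot).
\]
By (\ref{eq:F}) and Lemma \ref{lm:est}, $t^{-1}(\hat\mu^u_t-\hat\mu^u_0)$ is bounded by $C|\xi|^2$ for $t\le1$. As $t\downarrow0$, it converges pointwise to $\int(\hat\C_x[\mu_0^u,\mu_0^u]-\hat\mu_0^u)\,\ud\beta$.

Let $M_n$ be the matrix of Lemma \ref{lm:rigid} at time $t_n$, and let $\Gamma_n$ be its law multiplied by $2/t_n$. Let $\phi$ be smooth, even, constant outside a compact set, and zero near $\pm u$. Fourier inversion gives
\begin{equation}\label{eq:small}
\int\phi(Mu)\,\Gamma_n(\ud M)\longrightarrow\iint\phi(\sigma)\,\kappa_x(u,\ud\sigma)\,\beta(\ud x)<\infty .
\end{equation}
Consequently, for each $u$ and each $\delta>0$,
\[
\sup_n\Gamma_n\{\operatorname{dist}(Mu,\{\pm u\})\ge\delta\}<\infty,\qquad \Gamma_n\{\,||Mu|-1|\ge\delta\}\to0 .
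\]
If $Mu$ is close to $\pm u$ for $u=e_1,\dots,e_d$, then $M$ is close to a diagonal matrix of signs. If this also holds for $u=d^{-1/2}\sum_ie_i$, then $M$ is close to $I$ or $-I$. So the masses of the $\Gamma_n$ outside any neighborhood of $\{\pm I\}$ are bounded. Similarly, if $|Mu|$ is close to $1$ for all $u=e_i$ and $u=(e_i+e_k)/\sqrt2$, $i\ne k$, then $M^TM$ is close to $I$. So their masses outside any neighborhood of $\mathbb O(d)$ tend to zero.

A subsequence of $(\Gamma_n)$ therefore converges vaguely on $\R^{d\times d}\setminus\{\pm I\}$ to a Radon measure $\Lambda$ carried by $\mathbb O(d)$. The convergence extends to bounded continuous test functions that vanish near $\pm I$.

Let $g\in C_c^\infty((0,1))$ be symmetric, extended by zero to $\R$. Let $\chi\in C_c^\infty((0,\infty))$ satisfy $\chi(1)=1$. Applying (\ref{eq:small}) to $\phi(v)=\chi(|v|)\,g((1-u\cdot v)/2)$ gives
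\[
\int g(x(R,u))\,\Lambda(\ud R)=\int g\,\ud\beta .
\]
Such functions determine Radon measures on $(0,1/2]$, so the identity holds for every symmetric $g$. Average over $u$ and apply Lemma \ref{lm:rot} ii).

\emph{One time, under cutoff.} Let $\beta$ have mass $c$. We compute the part of $\mu^u_t$ carried by the unit sphere.

If $v\ne w$ and $0<x\le1/2$, then $v_*$ is uniform on a sphere of dimension $d-2\ge1$, so its law charges no line. If $v=w$, then $v_*=v$. Let $L$ be a line from which the points $\pm u$ have been removed. Then (\ref{eq:duh}) gives $\mu^u_t(L)\le c\int_0^t\mu_s^u(L)\,\ud s$, whence $\mu_t^u(L)=0$. It also shows that $p_t=\mu^u_t(\{u\})$ solves $p'=c(p^2-p)$. Thus $p_t=(1+e^{ct})^{-1}$, and the same holds at $-u$.

It follows that $\mu_s^u\otimes\mu^u_s$-almost every pair $(v,w)$ is linearly independent or lies in $\{\pm u\}^2$. For a linearly independent pair,
\[
|v_*|^2=\tfrac12(|v|^2+|w|^2)+\tfrac12|v-w|\,(v+w)\cdot\sigma
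\]
has no atoms, since $v+w$ is not parallel to $v-w$. Hence only the pairs $(u,-u)$ and $(-u,u)$ put mass on $S^{d-1}\setminus\{\pm u\}$. By (\ref{eq:duh}) and Lemma \ref{lm:rigid}, for every symmetric $g$,
\[
\E\big[g(x(M,u));\,|Mu|=1\big]=a\int g\,\ud\beta,\qquad a=2\int_0^te^{-c(t-s)}p_s^2\,\ud s>0 .
\]
Average over $u$. If $M$ is not orthogonal, $\{u:|Mu|=1\}$ is a null set. Hence the law of $M$, restricted to $\mathbb O(d)$ and divided by $a$, satisfies the hypothesis of Lemma \ref{lm:rot} ii). \qed

\subsection{Proof of Theorem \ref{thm:max}}

Let $d$ be odd. We first show that the fold of $x^{(d-3)/2}k(x)\,\ud x$ is admissible whenever $k\ge0$ is nonincreasing on $(0,1)$. Write $k(x)=\varrho((x,1])$ almost everywhere, with $\varrho$ a positive measure, and put
\[
\mathfrak m(\ud s)=\frac1\pi\Big(\int_{(s,1]}\frac{\varrho(\ud a)}{\sqrt{a-s}}\Big)\ud s .
\]
Since $\int_x^a[(s-x)(a-s)]^{-1/2}\ud s=\pi$, we get $\int_{(x,1]}(s-x)^{-1/2}\mathfrak m(\ud s)=k(x)$ almost everywhere. This is (\ref{eq:abel}). Statement i) is the case $k(x)=b(1-2x)(1-x)^{(d-3)/2}$.

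For ii), put $\nu=(d-1)/2\ge1$, so that the potential is $r^{-4\nu}$. We use the classical scattering formula \cite[Chapter II]{cer}. If $\rho$ is the impact parameter, measured in units of the distance of closest approach in a head-on collision, then $\theta=\pi-2\psi$, where
\[
\psi=\int_0^{z_0}\big[1-z^2-(z/\rho)^{4\nu}\big]^{-1/2}\ud z
\]
and $z_0$ is the positive zero of the bracket. Up to a constant factor, the kernel is the fold of the image of Lebesgue measure under the map $y=\rho^{2\nu}\mapsto x=\cos^2\psi$.

It suffices to show that $x$ is a convex, strictly decreasing function of $y$. For then the inverse function $y(x)$ is convex and decreasing, so the density $-y'(x)$ is nonincreasing, and so is $k(x)=-x^{-(d-3)/2}y'(x)$.

Put $q=z_0^2/(1-z_0^2)\in(0,\infty)$ and substitute $z=z_0\zeta$. This gives
\[
y=q^\nu(1+q)^{1/2-\nu},\qquad \psi=\int_0^1\Big(\frac{q}{q+a(\zeta)}\Big)^{1/2}\frac{\ud\zeta}{\sqrt{1-\zeta^2}},
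\]
where $a(\zeta)=(1-\zeta^{4\nu})/(1-\zeta^2)\in[1,2\nu]$. We have
\[
y'(q)=q^{\nu-1}(1+q)^{-\nu-1/2}(\nu+q/2)>0,\qquad \frac{\ud}{\ud y}\,\frac q{q+a}=\frac{a}{(q+a)^2\,y'(q)} .
\]
Since $a\le2\nu$, the logarithmic derivative of the last denominator with respect to $q$ is at least
\[
\frac3{q+2\nu}+\frac{\nu-1}{q}-\frac{\nu+1/2}{1+q}=\frac{\frac32q^2-2(\nu-1)q+2\nu(\nu-1)}{q(1+q)(q+2\nu)} .
\]
The numerator has discriminant $-4(\nu-1)(2\nu+1)\le0$, so it is nonnegative. Thus $q/(q+a(\zeta))$ is concave and strictly increasing in $y$, for every $\zeta$.

By the reverse Minkowski inequality, $f\mapsto(\int\sqrt f\,)^2$ is concave and increasing on nonnegative functions, for any positive measure. Hence $\psi^2$ is concave and strictly increasing in $y$, with range $(0,\pi^2/4)$. On this interval, $r\mapsto\sin^2\sqrt r$ has the positive decreasing derivative $\sin(2\sqrt r)/(2\sqrt r)$. So $x=1-\sin^2\psi$ is convex and strictly decreasing in $y$, as required.

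For iii), formula (\ref{eq:abel}) gives $h(x)\ge x^{(d-3)/2}\mathfrak m((x,1])$, which is positive for small $x$ unless $\mathfrak m=0$. If $d=3$, then $\E[Y]=2/3$ and $\E[Y^2]=8/15$, so
\[
\E[sY(1-sY)]=\tfrac23s-\tfrac8{15}s^2\le\tfrac5{24}.
\]
Now apply (\ref{eq:lam}) to $g(x)=x(1-x)$ and to the indicator of $(0,1)$. \qed

\subsection{Proof of Theorem \ref{thm:dir}}

Use the marks (D), and let $\mathscr G$ be generated by the ages and the parameters $s$ of all the atoms. Then $A_j=\pi_jO_j$, where $\pi_j\ge0$ is $\mathscr G$-measurable and $O_j$ is a rotation. Lemma \ref{lm:lim} i) gives $\sum_j\pi_j^2=1$.

Let $\xi=\rho Be_d$. Given $x$, the pair $(\rho BPe_d,\rho BQe_d)$ has the law of $(\xi^+,\xi^-)$ in (\ref{eq:bob}). Moreover, $\rho BP$ and $\rho BQ$ are again multiples of rotations. As in \cite{dr11}, induction on the number of births before time $t$ therefore gives
\[
\E\Big[\prod_j\hat\mu_0(\rho BA_j^ne_d)\,\Big|\,\mathscr G\Big]=\hat\N^n_t(\xi).
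\]
Here $\N^n_t=\mu_0$ if there is no birth. Otherwise $\N^n_t=\C_x[\N',\N'']$, where $x$ belongs to the first atom and $\N',\N''$ are the pms of the two subsystems. By the branching property, $\E[\N^n_t]$ is the solution for $\beta_n$.

By Lemma \ref{lm:lim} iii), $\hat\N^n_t(\xi)$ converges in $L^1$, for each $\xi$, to the same conditional expectation with $A_j$ in place of $A^n_j$. So there is a subsequence along which, almost surely, $\hat\N^n_t(\xi)$ converges for almost every $\xi$. Testing against Schwartz functions shows that this subsequence converges vaguely to a $\mathscr G$-measurable subprobability measure $\N_t$. Proposition \ref{prop:cauchy} gives $\E[\N_t]=\mu_t$. Hence $\N_t$ is almost surely a pm, and the convergence is weak. This identifies $\hat\N_t(\xi)$ for every $\xi$. The series in the statement converges almost surely by the argument used for $V_t$. \qed

\section{A logarithmic Sobolev inequality, uniformly in time}\label{s:lsi}

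Say that a pm $\zeta$ satisfies $\mathrm{LS}(C)$ if
\[
\Ent_\zeta(\phi^2):=\int\phi^2\log\frac{\phi^2}{\int\phi^2\ud\zeta}\,\ud\zeta\le C\int|\nabla\phi|^2\ud\zeta
\]
for every bounded $\phi$ with bounded continuous gradient. Theorem \ref{thm:main} exhibits $\M_t$ as the image of a product measure under a linear contraction, so $\M_t$ inherits this property from $\mu_0$. We show that it also passes to the mixture $\mu_t$. In particular, the result applies to Maxwell's kernel in $\R^3$.

\begin{thm}\label{thm:lsi}
Let $\mu_0=f_0\,\ud v$ satisfy $\mathrm{LS}(C_0)$. Assume that $\sqrt{f_0}\in H^1(\R^d)$ and that $f_0$ is bounded below by a positive multiple of a Maxwellian density. Then there is a constant $C$, depending only on $\mu_0$, such that $\mu_t$ satisfies $\mathrm{LS}(C)$ for every $t\ge0$ and every admissible kernel.
\end{thm}

\begin{proof}
We use the following standard facts \cite[Chapter 5]{bgl}. The inequality $\mathrm{LS}(C_0)$ tensorizes, and it implies $\Var(\phi)\le\frac{C_0}2\int|\nabla\phi|^2$. For centered $\zeta$ it implies $\int e^{a|v|^2}\ud\zeta\le2$, with $a>0$ depending only on $C_0$ and $d$ (Herbst). Finally, for every pm $\zeta$,
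\begin{equation}\label{eq:roth}
\Ent_\zeta(\phi^2)\le\Ent_\zeta\big((\phi-\textstyle\int\phi\,\ud\zeta)^2\big)+2\Var_\zeta(\phi)\qquad\text{(Rothaus)}.
\end{equation}

We may assume that $\mu_0$ is centered, so that (\ref{eq:H}) holds with $\alpha=2$. In the first three steps the matrices are fixed, with $\sum_jA_jA_j^T=I$, and $\M$ is the law of $V=\sum_jA_jX_j$. All constants depend only on $\mu_0$.

\emph{Step 1.} Since $\sum_j|A_j^Tz|^2=|z|^2$, tensorization gives $\mathrm{LS}(C_0)$ for the partial sums of $V$, and hence for $\M$. In particular, $\int e^{a|v|^2}\ud\M\le2$.

\emph{Step 2.} We bound $\M$ from below. Write $\mu_0=p\,N(0,\varsigma I)+(1-p)\mu_1$, with $0<p<1$ and $\mu_1$ a centered pm of finite energy $L$. Accordingly, write $X_j=\eta_jG_j+(1-\eta_j)X_j'$, with independent Bernoulli($p$) variables $\eta_j$, Gaussian vectors $G_j$, and vectors $X'_j$ of law $\mu_1$. Given the $\eta_j$ and the $X_j'$, the vector $V$ is Gaussian with mean $z$ and covariance $\varsigma\Sigma$, where
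\[
z=\sum_j(1-\eta_j)A_jX_j',\qquad \Sigma=\sum_j\eta_jA_jA_j^T\le I .
\]
By the Cauchy--Binet formula, $\det\Sigma$ is a convex combination of products of at most $d$ of the $\eta_j$. So $\E[\det\Sigma]\ge p^d$. With probability at least $p^d/2$ we thus have $\det\Sigma\ge p^d/2$, and then $\Sigma\ge(p^d/2)I$. Given the $\eta_j$, we have $|z|^2\le2dL$ with probability at least $1/2$. It follows that $\M\ge\delta\gamma$, for a fixed $\delta>0$ and a fixed centered Maxwellian $\gamma$.

\emph{Step 3.} We bound $\M$ from above. The score $\varrho=\nabla f_0/f_0$ is centered and square integrable under $\mu_0$. For $\phi\in C_c^\infty$, integration by parts in $X_j$ gives $\E[A_j^T\nabla\phi(V)]=-\E[\phi(V)\varrho(X_j)]$. Multiplying by $A_j$ and summing, we get
\[
\E[\nabla\phi(V)]=-\E\Big[\phi(V)\sum_jA_j\varrho(X_j)\Big].
\]
The last sum has second moment at most $d\int|\varrho|^2\ud\mu_0$. So the distributional gradient of $\M$ is a measure of bounded mass. By the Sobolev inequality for functions of bounded variation, $\M$ has a density $g$ with $\int g^{d/(d-1)}\ud v\le C_1$.

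\emph{Step 4.} Now let the matrices be random, so that $\mu_t$ has the density $f=\E[g]$. By Step 2, $(\int\phi\,\ud\M-\int\phi\,\ud\gamma)^2\le\delta^{-1}\Var_\M(\phi)$. Therefore
\begin{equation}\label{eq:poin}
\Var_{\mu_t}(\phi)\le\E\int\Big(\phi-\int\phi\,\ud\gamma\Big)^2\ud\M\le\Big(1+\frac1\delta\Big)\frac{C_0}2\int|\nabla\phi|^2\ud\mu_t .
\end{equation}
Next, normalize $\int\phi^2\ud\mu_t=1$ and put $Z=\int\phi^2\ud\M$. As is usual for mixtures (see, e.g., \cite{ccn}), we decompose
\[
\Ent_{\mu_t}(\phi^2)=\E[\Ent_\M(\phi^2)]+\E[Z\log Z].
\]
Since $\mu_t\ge\delta\gamma$, we have $\log(g/f)\le W:=\log_+g+C_2(1+|v|^2)$. By Steps 1 and 3 and the Cauchy--Schwarz inequality, $\int e^{\varepsilon W}\ud\M\le C_3$ for a fixed $\varepsilon>0$. Jensen's inequality and the variational formula for the entropy give
\[
Z\log Z\le\int\phi^2\log(g/f)\,\ud\M\le\int\phi^2W\,\ud\M\le\varepsilon^{-1}\big[\Ent_\M(\phi^2)+Z\log C_3\big].
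\]
Taking expectations and using Step 1, we obtain, for every $\phi$,
\[
\Ent_{\mu_t}(\phi^2)\le(1+\varepsilon^{-1})C_0\int|\nabla\phi|^2\ud\mu_t+\varepsilon^{-1}\log C_3\int\phi^2\ud\mu_t .
\]
Apply this to $\phi-\int\phi\,\ud\mu_t$ and conclude with (\ref{eq:roth}) and (\ref{eq:poin}).
\end{proof}

\section{Global boundedness of the density in even dimension}\label{s:sup}

In even dimension, sharp inequalities for convolutions apply directly to $\M_t$. Let $\mathsf m(Z)$ be the essential supremum of the density of $Z$, and put
\[
k_d=\frac{(1+d/2)^{d/2}}{\Gamma(1+d/2)} .
\]
Madiman, Melbourne and Xu \cite[Section 1]{mmx}, building on Brzezinski \cite{brz}, proved that independent random vectors in $\R^d$, $d\ge2$, satisfy
\begin{equation}\label{eq:mmx}
\mathsf m(Z_1+\dots+Z_N)\le k_d\Big(\sum_{j=1}^N\mathsf m(Z_j)^{-2/d}\Big)^{-d/2}.
\end{equation}

\begin{prop}
Let $d$ be even, assume (\ref{eq:H}), and let $\mu_0$ have a bounded density $f_0$. Then $\mu_t$ has a density $f_t$, and
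\[
\sup_{t\ge0}\|f_t\|_\infty\le k_d\,\|f_0\|_\infty .
\]
For every nonzero kernel, equality holds when $\mu_0$ is uniform on a centered ball. In the plane the constant is $k_2=2$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:main}, $A_j(t)=\pi_jO_j$, with $O_j$ orthogonal, $\pi_j\ge0$ and $\sum_j\pi_j^2=1$. Given the matrices, $\mathsf m(A_jX_j)=\pi_j^{-d}\|f_0\|_\infty$. Adding an independent vector does not increase $\mathsf m$. So (\ref{eq:mmx}) bounds the density of $\M_t$ by $k_d\|f_0\|_\infty(\sum_{j\le N}\pi_j^2)^{-d/2}$, for every $N$. Let $N\to\infty$ and take expectations.

Now let $\mu_0$ be uniform on the unit ball. By isotropy, $V_t$ has the law of $\sum_j\pi_jX_j$. The computation in Lemma \ref{lm:lim} ii), with exponent $4$, gives
\[
\E\sum_j\pi_j^4\le\exp\Big\{-2t\int x(1-x)\,\beta(\ud x)\Big\}\longrightarrow0\qquad(t\to\infty).
\]
By Lindeberg's theorem, $\mu_t$ converges weakly to $N(0,(d+2)^{-1}I)$. The maximum of the density of this law is $((d+2)/2\pi)^{d/2}=k_d\|f_0\|_\infty$. Since the supremum of the density is lower semicontinuous under weak convergence, equality follows. Other radii are obtained by scaling.
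\end{proof}

\end{document}
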